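\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\upshape(\roman*)}

\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\ext}{\mathsf{ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Jac}{\mathsf{Jac}}
\DeclareMathOperator{\Sing}{\mathsf{Sing}}
\DeclareMathOperator{\Lie}{\mathsf{Lie}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\ho}{\mathsf h}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
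\newcommand{\IG}{\mathbb G}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\reg}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\wJ}{\widetilde J}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Compactified Jacobians of extended ADE curves]{Compactified Jacobians of Extended ADE Curves for All Polarisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

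\begin{abstract}
We determine the compactified Jacobian of an extended ADE curve, as a scheme, for every polarisation and every Euler characteristic. All general choices give the same scheme, whose components have the same multiplicities as those of the curve. Any other choice contracts a set of components which is computed by the affine Weyl group.

We also settle two problems posed by Czapli\'nski, Krug, Lehn, and Rollenske. Their conjectural product description of the locus of singular sheaves holds only if all components of the curve are rational, but a corrected version holds always. On a K3 surface, the general non-integral curves in codimension one of a big base point free linear system are extended ADE curves, with no further positivity assumption.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a singular projective curve can be compactified by a moduli space of semi-stable sheaves. When the curve is reducible, the result depends on a polarisation and on the Euler characteristic. Even for nodal curves, two general choices can give non-isomorphic spaces \cite{MRV}. When the curve is non-reduced, the moduli space tends to be non-reduced as well, and its scheme structure becomes part of the problem. In this article we describe both the dependence on the polarisation and the scheme structure for a class of curves introduced by Czapli\'nski, Krug, Lehn, and Rollenske \cite{CKLR}.

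An \emph{extended ADE curve} is a divisor $C=\sum_{v\in V}m_vC_v$ with simple normal crossing support on a smooth complex projective surface, subject to two conditions. First, its dual graph $\Gamma$ is one of $\tilde A_n,\tilde D_n,\tilde E_6,\tilde E_7,\tilde E_8$, and $m=(m_v)$ is the primitive positive vector in the kernel of $S$, the negative of the Cartan matrix of $\Gamma$. Second, all multiple components are rational $(-2)$-curves. The reduced components can have any genus, and we set $J=\prod_v\Jac(C_v)$. For a polarisation $H$ on $C$ and $\chi\in\IZ$, let $\cM^H_\chi(C)$ be the Simpson moduli scheme of semi-stable sheaves on $C$ with Euler characteristic $\chi$ and of \emph{type $m$}, that is, of length $m_v$ at the generic point of each $C_v$.

For $\chi=1$ this scheme does not depend on $H$, and we call it $\cM$. The main theorems of \cite{CKLR} classify the points of $\cM$ and show that $\cM_\red$ is a union of $\IP^1$-bundles $Y_v$ over $J$ with intersection graph $\Gamma$. They are stated under a numerical assumption on $(H,\chi)$, under which $\cM^H_\chi(C)$ is identified with $\cM$ by tensoring with a line bundle; see Remark~\ref{rem:ass}. The remaining pairs $(H,\chi)$ and the non-reduced structure are left open there.

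The answer for an arbitrary pair is governed by a subgraph $\Delta\subsetneq\Gamma$, which is obtained as follows. Let $e_v=\deg(H_{|C_v})$ and $e=\sum_vm_ve_v$. Choose any $d\in\IZ^V$ with $\sum_vm_vd_v=\chi-1$, and set
\begin{equation}\label{eq:q}
q_v=\frac{e_v}{e}\chi-d_v\,.
\end{equation}
As long as some entry $q_v$ is negative, replace $q$ by $(q_w+S_{vw}q_v)_{w\in V}$. This process ends in the unique non-negative vector $q^+$ in the orbit of $q$ under the affine Weyl group. We put
\[
\Delta=\{v\in V\mid q^+_v=0\}
\]
and regard $\Delta$ as a full subgraph of $\Gamma$. Calling $\alpha\in\IZ^V$ a \emph{root} if $\alpha^tS\alpha=-2$, we have $\Delta=\emptyset$ if and only if $\frac\chi e\sum_v\alpha_ve_v\notin\IZ$ for all roots $\alpha$. Every proper subset of $V$ occurs as $\Delta$ for some $(H,\chi)$.

Our first result classifies the semi-stable sheaves.

\begin{theorem}\label{thm:class}
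Let $H$ and $\chi$ be arbitrary.
\begin{enumerate}
\item For every $v\in V\setminus\Delta$ there are sheaves $F_v'$ and $F_v''$, whose types are roots and which satisfy $\ext^1_C(F_v'',F_v')=2$, with the following property. Every stable sheaf in $\cM_\chi^H(C)$ has the form $L\otimes E$ for some $L\in\Pic^0(C)$, some $v\in V\setminus\Delta$, and some non-split extension
\[
0\to F_v'\to E\to F_v''\to0\,.
\]
Conversely, all these extensions are semi-stable, and they are stable except at exactly $\sum_{w\in\Delta}S_{vw}$ points of the line $\IP(\Ext^1_C(F''_v,F'_v))$.
\item The S-equivalence classes of strictly semi-stable sheaves form one $\Pic^0(C)$-orbit $J_{\Delta'}\cong J$ for each connected component $\Delta'$ of $\Delta$.
\end{enumerate}
\end{theorem}

The invariants of $F_v'$ and $F_v''$ are given by \eqref{eq:alpha}. Our main result describes the moduli scheme.

\begin{theorem}\label{thm:main}
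Let $H$ and $\chi$ be arbitrary.
\begin{enumerate}
\item The component $Y_v$ has multiplicity $m_v$ in $\cM$.
\item There is a morphism $f\colon\cM\to\cM^H_\chi(C)$ with $Rf_*\reg_\cM=\reg_{\cM^H_\chi(C)}$. For $v$ in a connected component $\Delta'$ of $\Delta$, it restricts to the $\IP^1$-bundle projection $Y_v\to J_{\Delta'}$. It maps $\cM\setminus\bigcup_{v\in\Delta}Y_v$ isomorphically onto the stable locus. In particular, $\cM^H_\chi(C)\cong\cM$ if $\Delta=\emptyset$.
\item The scheme $\cM^H_\chi(C)$ is a connected local complete intersection with trivial dualising sheaf. It has one irreducible component, of multiplicity $m_v$, for each $v\in V\setminus\Delta$.
\end{enumerate}
\end{theorem}

Part (ii) specifies the underlying space and the structure sheaf, so it determines $\cM_\chi^H(C)$ in terms of $\cM$ and $\Delta$. The singularities of $\cM$ itself are those of $C$, up to a smooth factor; see Proposition~\ref{prop:smooth}.

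The multiplicities in (i) were predicted in \cite{CKLR} as part of a more precise statement. For non-reduced $C$, \cite[Conj.~4.4]{CKLR} asserts that there is a closed embedding of $J\times\sum_{m_v>1}m_vC_v$ into $\cM$ whose image is the locus of sheaves which are not line bundles. This turns out to be false in general. It becomes true if the singular locus of $C$ is given the scheme structure defined by the Jacobian ideal, which has multiplicity $m_v-1$ along $C_v$.

\begin{theorem}\label{thm:conj}
\leavevmode
\begin{enumerate}
\item With the scheme structures given by the Jacobian ideals, $\Sing(\cM)\cong J\times\Sing(C)$. The points of this subscheme are the sheaves which are not line bundles.
\item Let $C$ be non-reduced. A closed embedding $J\times\sum_{m_v>1}m_vC_v\hookrightarrow\cM$ exists if and only if all components of $C$ are rational. In that case \cite[Conj.~4.4]{CKLR} holds.
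\end{enumerate}
\end{theorem}

The interest in extended ADE curves comes from Beauville--Mukai systems. In \cite[Prop.~5.5]{CKLR}, they are shown to be the general reducible members, in codimension one, of sufficiently positive linear systems on K3 surfaces. The authors speculate that positivity is not needed. We confirm this in Theorem~\ref{thm:K3}. Consequently, Theorem~\ref{thm:main} and the classical case of a curve with one node cover the general singular fibres over all divisors in the base, for every polarisation and every $\chi$.

Several special cases and related results were known. Reduced curves of arithmetic genus one are treated by L\'opez-Mart\'in \cite{LM} and by Melo, Rapagnetta, and Viviani \cite{MRV}. When $C$ is a fibre of an elliptic surface, so that $J$ is a point, the relative moduli spaces are surfaces, studied by Bridgeland \cite{Br} and, for special polarisations, by Yoshioka \cite{Yo}. The model for our use of Weyl groups is the work of Onishi and Yoshioka \cite{OY} on two-dimensional moduli spaces of sheaves on K3 surfaces. General singular fibres of Lagrangian fibrations with smooth total space are studied by Matsushita \cite{Mat} and by Hwang and Oguiso \cite{HO}. As observed in \cite[\S5.3]{CKLR}, this theory gives the multiplicities when $\cM$ is such a fibre. Kim \cite{Kim} considers a wider class of minimal abelian fibrations and shows that they admit no flops. We need a special case of this, for which we include an argument; see also Remark~\ref{rem:Kim}. For $\chi=1$, Lee \cite{Lee} organises the components of fibres of Beauville--Mukai systems into crystals.

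The article is organised as follows. In Section~\ref{sec:gen} we show that every extended ADE curve is a fibre of a fibred surface, and that on this surface the obstruction spaces of its sheaves look like those on a K3 surface. In Section~\ref{sec:wall} we study the relative moduli spaces and their wall-crossing. The three theorems above are proved in Section~\ref{sec:descr}. Section~\ref{sec:further} contains the application to K3 surfaces and some examples. Numbered references to \cite{CKLR} follow the arXiv version.

\section{Generalities on extended ADE curves and their sheaves}\label{sec:gen}

\subsection{Set-up and notation}

Let $C\subset X_0$ be an extended ADE curve. We write $V=O\sqcup I$, where $O=\{v\mid m_v=1\}$, and $g_v=g(C_v)$. The set $O$ is not empty. On $\IZ^V$, with standard basis $(\eps_v)$, we use the form $a\cdot b=a^tSb$. It is even and negative semi-definite, with radical $\IZ m$. We write $a<b$ if $a\neq b$ and $a_v\le b_v$ for all $v$.

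We recall from \cite[Lem.~3.6, Lem.~3.9, Cor.~3.10, Thm.~4.12]{CKLR} that $C$ is numerically $2$-connected, that $g:=\ho^1(\reg_C)=1+\sum_{o\in O}g_o$, and that $P:=\Pic^0(C)$ is an extension
\[
0\to G\to P\to J\to0\,.
\]
Here $G=\IG_m$ if $\Gamma=\tilde A_n$, and $G=\IG_a$ otherwise. By \cite[Thm.~3.3]{CFHR}, $2$-connectedness implies that $\ho^0(\reg_C)=1$ and that $\omega_C$ is globally generated.

We have $(C-C_v).C_v=2$ for all $v$. Thus $\omega_C$ has degree $0$ on $C_i$ for $i\in I$, and $\omega_{C|C_o}=\omega_{C_o}(\zeta_o)$ for $o\in O$, where $\zeta_o=C_o\cap(C-C_o)$ has length $2$. We fix a general section $\sigma\in\Ho^0(\omega_C)$. Its zero scheme is finite and lies in the smooth locus of $C$. The subsheaf $\omega_{C_o}\subset\omega_C$ consists of the sections vanishing on $C-C_o$. Setting $\Omega=\bigoplus_{o\in O}\Ho^0(\omega_{C_o})$ and counting dimensions, we get
\begin{equation}\label{eq:omega}
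\Ho^0(\omega_C)=\IC\sigma\oplus\Omega\,,\qquad \Ho^0(\omega_{C|C_o})=\IC\sigma\oplus\Ho^0(\omega_{C_o})\,.
\end{equation}
Under Serre duality, $\Omega$ is the annihilator of $\Lie G\subset\Ho^1(\reg_C)$.

The \emph{type} $\mu(F)\in\IZ^V$ of a coherent sheaf $F$ on $C$ is the vector of its lengths at the generic points. By a pure sheaf we mean a purely one-dimensional one. If $o\in O$ and $\mu_o(F)=1$, then $F_o:=F_{|C_o}/\text{torsion}$ is a line bundle on $C_o$.

\subsection{Stability parameters and alcoves}

For $q\in\IQ^V$ we put $q(a)=\sum_va_vq_v$ and
\[
\theta_q(F)=\chi(F)-q(\mu(F))\,.
\]
A pure sheaf $F$ is \emph{$q$-semi-stable} if $\theta_q(F)=0$ and $\theta_q(F')\le0$ for all $0\ne F'\subsetneq F$. It is \emph{$q$-stable} if these inequalities are strict. For $q_v=e_v\chi/e$, this is Simpson stability with respect to $H$ for sheaves of slope $\chi/e$. Tensoring with a line bundle of multidegree $d$ turns $q$-stability into $(q+d)$-stability, and all $d\in\IZ^V$ occur as multidegrees. Therefore the schemes $\cM^H_\chi(C)$ are exactly the moduli schemes $\cM_q$ of $q$-semi-stable sheaves of type $m$, where $q$ runs through the rational points of
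\[
\fA=\{q\in\IR^V\mid q(m)=1\}\,.
\]
The dictionary is \eqref{eq:q}. From now on, stability parameters are rational points of $\fA$, so that semi-stable sheaves of type $m$ have Euler characteristic $1$.

We need some standard facts on affine root systems; see \cite[Prop.~3.12, Prop.~5.10, Ch.~6]{Kac}. Every root is congruent modulo $\IZ m$ to a unique root $\alpha$ with $0<\alpha<m$. The \emph{walls} are the hyperplanes $\{q(\alpha)=k\}\subset\fA$, where $\alpha$ is a root and $k\in\IZ$. The connected components of their complement are the \emph{alcoves}. One of them is
\[
A_0=\{q\in\fA\mid q_v>0\text{ for all }v\}\,.
\]
The Weyl group $W$ is generated by the reflections $s_v(a)=a+(a\cdot\eps_v)\eps_v$. It acts dually on $\fA$, by $s_v(q)_w=q_w+S_{vw}q_v$. For every alcove $A$ there is a unique $w_A\in W$ with $w_A(A)=A_0$, and $q^+=w_A(q)$ for $q\in\overline A$. The facet of $A$ on which $w_A(q)_v=0$ is said to have \emph{type $v$}. The alcove $A'$ on its other side has $w_{A'}=s_vw_A$. Finally, any two alcoves whose closures contain $q$ are joined by a chain of such alcoves, in which neighbours share a facet of some type $v\in\Delta$.

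\begin{remark}\label{rem:ass}
The assumption made in \cite[Ass.~3.12]{CKLR} is that $\chi>0$ and that the numbers $b_v=\lceil e_v\chi/e\rceil$ satisfy $\sum_{o\in O}b_o=\chi+|O|-1$. It implies $b_i=1$ for $i\in I$ by \cite[Lem.~3.13]{CKLR}. We can then take $d_v=b_v-1$ in \eqref{eq:q} and obtain $q\in A_0$. So the moduli scheme studied there is $\cM=\cM_q$ with $q\in A_0$.
\end{remark}

\subsection{The curve as a fibre}

The schemes $\cM_q$ depend only on the abstract curve $C$. This allows us to change the ambient surface.

\begin{prop}\label{prop:fibre}
There are a smooth projective surface $X$, a morphism $\pi\colon X\to B$ onto a smooth curve, and an affine neighbourhood $U$ of a point $0\in B$, such that the fibre over $0$ is isomorphic to $C$, the other fibres over $U$ are smooth and connected, and $\Ho^0(\omega_X)\to\Ho^0(\omega_{X|\pi^{-1}(b)})$ is surjective for all $b\in U$.
\end{prop}

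\begin{proof}
Let $\Sigma=\Sing(C)$ be the Jacobian subscheme. The sheaf of first order deformations of $C$ is $T^1=\reg_{X_0}(C)_{|\Sigma}$. We claim that $T^1\cong\reg_\Sigma$ and $\Ho^1(T^1)=0$. For $\Gamma=\tilde A_n$ this is clear, as $\Sigma$ is finite. Otherwise, $\Sigma$ lies in an effective divisor $Z$ supported on $\bigcup_{i\in I}C_i$. This is the exceptional set of a rational double point, so $\Ho^1(\reg_Z)=0$; see \cite[III.3]{BHPV}. Hence $\Pic^0(Z)=0$. As $C.C_i=0$ for $i\in I$, the line bundle $\reg_Z(C)$ is trivial, and the claim follows.

Embed $C$ into some $\IP^r$ with $\Ho^1(\reg_C(1))=0$, and let $N$ be the normal bundle. The Euler sequence gives $\Ho^1(T_{\IP^r|C})=0$. As $C$ is a curve, the exact sequence $T_{\IP^r|C}\to N\to T^1\to0$ now shows that $\Ho^1(N)=0$ and that $\Ho^0(N)\to\Ho^0(T^1)$ is surjective. So the Hilbert scheme is smooth at $[C]$, and it contains a smooth curve through $[C]$ whose tangent vector maps to a generator of $T^1$. At a singular point $\{h=0\}$ of $C$, the family over this curve has the form $h+t\cdot(\text{unit})=0$. Its total space is therefore smooth along $C$. After completing it and resolving singularities away from $C$, we get $\pi\colon X\to B$. The fibres over a punctured neighbourhood of $0$ are smooth, and they are connected because $\ho^0(\reg_C)=1$.

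Choose a very ample line bundle $D$ on $B$ such that $\pi_*\omega_X\otimes D$ is globally generated. We pull $\pi$ back to the double cover of $B$ branched over a general member of $|2D|$. The total space stays smooth, and $\pi_*\omega_X$ is replaced by the pull-back of $\pi_*\omega_X\otimes D$. So we may assume that $\pi_*\omega_X$ is globally generated. Near $0$ this sheaf commutes with base change, because the dualising sheaves of the fibres all have $\ho^0=g$. This gives the surjectivity.
\end{proof}

We fix such a family, together with a function $t$ on $U$ whose divisor is $0$, shrinking $U$ if necessary. We identify $\omega_{X|C}$ with $\omega_C$ and lift $\sigma$ to a section of $\omega_X$, again called $\sigma$. On $X$ we have $C.C_v=0$ for all $v$. Hence \emph{the intersection matrix of the $C_v$ on $X$ is $S$}, whatever their genera are. In particular, the multidegrees of the $\reg_X(C_v)$ and of one ample line bundle on $X$ span $\IQ^V$.

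A flat family $\cF$ of pure sheaves on a smooth surface has a locally free resolution of length one. Its determinant defines a relative Cartier divisor, the \emph{Fitting support}. This divisor commutes with base change, and its ideal annihilates $\cF$. The fibres of $\pi$ over $U$ have trivial normal bundle and $\ho^0(\reg)=1$, so $U$ is an open subscheme of the Hilbert scheme of $X$.

\begin{lemma}\label{lem:fitting}
Let $X'$ be any smooth projective surface containing $C$. Let $\cF$ be a flat family of sheaves on $X'$, over a scheme $T$ of finite type, whose fibres are pure sheaves of type $m$ on $C$. Then $\cF$ is an $\reg_{C\times T}$-module if and only if its Fitting support is $C\times T$.
\end{lemma}

\begin{proof}
One implication has just been noted. For the other, let $\cF$ be an $\reg_{C\times T}$-module. We may assume that $T$ is local Artinian. For $x\in C$, the two presentations $\widehat\reg_{X',x}\to\widehat\reg_{C,x}$ and $\widehat\reg_{X,x}\to\widehat\reg_{C,x}$ by power series rings in two variables are isomorphic. Since Fitting ideals commute with completion, we may assume $X'=X$. The Fitting support is then given by a morphism $b\colon T\to U$. Both $t-b^*t$ and $t$ annihilate $\cF$, hence so does $b^*t$. As $\cF$ is faithfully flat over $T$, we get $b^*t=0$.
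\end{proof}

\subsection{Extension groups}

Unless indicated otherwise, extension groups are taken on $X$. By Riemann--Roch, $\chi(F,F')=-\mu(F)\cdot\mu(F')$ for sheaves $F,F'$ on $C$. The next lemma lets $\sigma$ play the role of a symplectic form.

\begin{lemma}\label{lem:key}
For every pure sheaf $F$ of type $m$, we have
\[
\Hom(F,F\otimes\omega_C)=\sigma\cdot\End(F)\ \oplus\ \Omega\cdot\id_F\,,
\]
and the two summands are isomorphic to $\End(F)$ and $\Omega$. Consequently, the kernel $\Ext^2(F,F)_0$ of $\tr\colon\Ext^2(F,F)\to\Ho^2(\reg_X)$ is dual to $\End(F)/\IC\,\id_F$ under the pairing $(c,\xi)\mapsto\int_X\sigma\tr(\xi\circ c)$.
\end{lemma}

\begin{proof}
A homomorphism $\psi\colon F\to F\otimes\omega_C$ acts on each line bundle $F_o$ by a section $\psi_o$ of $\omega_{C|C_o}$. By \eqref{eq:omega}, there is a unique $\eta\in\Omega$ such that $(\psi-\eta\,\id_F)_o\in\IC\sigma$ for all $o$. Near a zero of $\sigma$, the sheaf $F$ agrees with one of the $F_o$. Hence $\psi-\eta\,\id_F$ is uniquely divisible by $\sigma$. Conversely, $(\sigma\xi)_o\in\IC\sigma$ for all $\xi\in\End(F)$. This proves the decomposition.

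The Serre dual of the trace is the map $\Ho^0(\omega_X)\to\Hom(F,F\otimes\omega_C)$, $s\mapsto s\cdot\id_F$. By Proposition~\ref{prop:fibre}, its image is $(\IC\sigma\oplus\Omega)\cdot\id_F$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $F=\bigoplus_jF_j^{\oplus a_j}$ be of type $m$ and not $q$-stable, where the $F_j$ are pairwise non-isomorphic $q$-stable sheaves. Let $\alpha_j=\mu(F_j)$, and let $\gamma_j$ be the sum of the genera of the components in the support of $F_j$.
\begin{enumerate}
\item We have $\sum_j\gamma_j=g-1$, and $a_j=1$ whenever $\gamma_j>0$.
\item Each $\alpha_j$ is a root, and $\ext^1(F_j,F_j)=\gamma_j$.
\item For $i\ne j$ we have $\ext^1(F_i,F_j)=\alpha_i\cdot\alpha_j$, and $\int_X\sigma\tr(-\circ-)$ is a perfect pairing between $\Ext^1(F_i,F_j)$ and $\Ext^1(F_j,F_i)$.
\item The graph with $\alpha_i\cdot\alpha_j$ edges between $i\neq j$ is an extended Dynkin graph, and $(a_j)$ is its minimal positive imaginary root.
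\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_ja_j\alpha_j=m$, each $C_o$ with $o\in O$ lies in the support of exactly one $F_j$, and $a_j=1$ for this index. This gives (i).

Lemma~\ref{lem:key} shows that $\Hom(F_j,F_i\otimes\omega_C)$ vanishes for $i\ne j$ and has dimension $1+\gamma_j$ for $i=j$. By Serre duality and Riemann--Roch, we get $\ext^1(F_i,F_j)=\alpha_i\cdot\alpha_j$ for $i\ne j$, and
\[
\ext^1(F_j,F_j)=2+\gamma_j+\alpha_j^2\,.
\]
The map $\sEnd(F_j)\to\bigoplus\reg_{C_o}$, with the sum over the $C_o$ in the support of $F_j$, is generically surjective. Hence $\ext^1(F_j,F_j)\ge\ho^1(\sEnd(F_j))\ge\gamma_j$, that is, $\alpha_j^2\ge-2$. As $0<\alpha_j<m$, equality holds. This proves (ii).

For $i\neq j$, the cokernel of the injection $\sigma\colon F_i\to F_i\otimes\omega_X$ is supported in smooth points of $C$ which do not lie in the support of $F_j$. So $\sigma$ induces an isomorphism $\Ext^1(F_j,F_i)\cong\Ext^1(F_j,F_i\otimes\omega_X)$, and Serre duality completes (iii).

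For (iv) we argue as in \cite{OY}. The matrix $(\alpha_i\cdot\alpha_j)$ is negative semi-definite and annihilates $(a_j)$. If the graph were disconnected, the sum $\beta$ of the $a_j\alpha_j$ over one component would satisfy $0<\beta<m$ and $\beta^2=-\beta\cdot(m-\beta)=0$, which is impossible. So the graph is an extended Dynkin graph. The vector $(a_j)$ is primitive because $m$ is.
\end{proof}

\begin{cor}\label{cor:alcove}
Let $A$ be an alcove. For $q\in A$, all $q$-semi-stable sheaves of type $m$ are $q$-stable, and they do not depend on $q$. We call them \emph{$A$-stable}. For $q\in\overline A$, every $q$-stable sheaf of type $m$ is $A$-stable, and every $A$-stable sheaf is $q$-semi-stable.
\end{cor}

\begin{proof}
If a strictly $q$-semi-stable sheaf of type $m$ exists, its Jordan--H\"older factors satisfy $q(\alpha_j)=\chi(F_j)\in\IZ$. So $q$ lies on a wall by Lemma~\ref{lem:poly}. The stability of a fixed sheaf is expressed by finitely many affine inequalities in $q$ with integer coefficients, one for each type of subsheaf. All assertions follow by moving $q$ along segments.
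\end{proof}

\section{Stable sheaves and wall-crossing}\label{sec:wall}

\subsection{Relative moduli spaces}

Given $q$, choose a line bundle $N$ on $X$ whose multidegree $d$ makes all entries of $q+d$ positive. Then choose an ample divisor on $X$ whose multidegree on $C$ is proportional to $q+d$. To obtain one, modify any ample divisor by a rational combination of the $C_v$, add many fibres, and clear denominators. In the Simpson moduli space of $X$ for this polarisation, consider the open subscheme $\cN_q$ of semi-stable sheaves $F\otimes N$ such that $\chi(F)=1$ and the Fitting support lies in $U$. We label its points by the sheaves $F$.

The support morphism $\cN_q\to U$ is projective. Over $U\setminus\{0\}$ it is the relative Picard scheme of degree $g$. Its scheme-theoretic fibre over $0$ is $\cM_q$. This follows from Lemma~\ref{lem:fitting}, applied on the Quot scheme, since quotients by reductive groups commute with base change in characteristic $0$.

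The proof of the next proposition follows the method of Kaledin, Lehn, and Sorger \cite{KLS}; compare also \cite{AS}.

\begin{prop}\label{prop:normal}
The scheme $\cN_q$ is a normal local complete intersection of pure dimension $g+1$. It is smooth at the stable points. The strictly semi-stable locus has dimension at most $g-1$.
\end{prop}

\begin{proof}
Let $F$ be polystable and $K=\Aut(F)$. Let $(Z,z)$ be an affine Luna slice at a corresponding point of the Quot scheme. Then $Z/\!\!/K\to\cN_q$ is \'etale, $T_zZ=\Ext^1(F,F)$ as a $K$-module, and $\widehat\reg_{Z,z}$ is a hull of the deformation functor of $F$. The trace of an obstruction to deforming $F$ is the obstruction to deforming $\det F$ \cite{Muk,Art}; see also \cite[\S4.5]{HL}. It vanishes because $\Pic(X)$ is smooth. Hence $\widehat\reg_{Z,z}$ is cut out by the components of a formal map
\[
\kappa\colon\Ext^1(F,F)\to\Ext^2(F,F)_0\,,\qquad\kappa(c)=c\circ c+\text{higher order terms}\,.
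\]

If $F$ is stable, then $\Ext^2(F,F)_0=0$ and $\ext^2(F,F)=g$. Over $0$ this is Lemma~\ref{lem:key}, and for line bundles on the other fibres it follows directly from Proposition~\ref{prop:fibre}. So $\cN_q$ is smooth at $[F]$, of dimension $\ext^1(F,F)=g+1$.

Otherwise, $F$ is as in Lemma~\ref{lem:poly}, and $\Ext^1(F,F)=\IC^{g-1}\oplus R$. Here $\IC^{g-1}=\bigoplus_j\Ext^1(F_j,F_j)$ is a trivial $K$-module, and $R$ is the space of representations with dimension vector $(a_j)$ of the double of an extended Dynkin quiver. By Lemma~\ref{lem:key}, the quadratic parts of the equations are
\[
c\mapsto\int_X\sigma\tr(\xi\circ c\circ c)\,,\qquad\xi\in\End(F)/\IC\,\id_F\,.
\]
The trace pairing on $\Ext^1$ is skew-symmetric. So the summand $\IC^{g-1}$ does not contribute to these quadrics, as $a_j=1$ when $\gamma_j>0$. In dual bases for the pairings of Lemma~\ref{lem:poly}(iii), the quadrics are the components of the moment map $\nu$ on $R$.

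For the minimal imaginary root of an extended Dynkin quiver, $\nu^{-1}(0)$ is a reduced and irreducible complete intersection of codimension $\sum_ja_j^2-1$ by \cite[Thm.~1.2]{CB}, and $\nu^{-1}(0)/\!\!/K$ is a Kleinian surface singularity by \cite{Kr}, \cite[\S8]{CBH}. In particular, the quadrics form a regular sequence. Therefore the tangent cone of $Z$ at $z$ is $\IC^{g-1}\times\nu^{-1}(0)$.

The deformation of $Z$ to this tangent cone is $K$-equivariant. Its quotient by $K$ is a flat family over $\IA^1$, with a section given by $z$. The fibre over the origin is the product of $\IC^{g-1}$ with a Kleinian singularity, and the other fibres are $Z/\!\!/K$. In a flat family of finite type, the points at which the fibre is a normal local complete intersection of dimension $g+1$ form an open set. So $Z/\!\!/K$ has these properties at $z$.

Finally, the strictly semi-stable locus is covered by finitely many products of moduli spaces of stable sheaves $F_j$ on $C$. By Lemma~\ref{lem:poly}, these products have dimension at most $\sum_j\gamma_j=g-1$.
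\end{proof}

For $q$ in an alcove $A$, we write $\cN_A=\cN_q$ and $\cM_A=\cM_q$. As $\chi=1$, there is a universal sheaf $\cF$ on $\cN_A\times X$; see \cite[Thm.~4.6.5]{HL}. For $q\in\overline A$, Corollary~\ref{cor:alcove} gives a projective $U$-morphism
\[
f_{A,q}\colon\cN_A\to\cN_q\,,
\]
which is an isomorphism over the $q$-stable locus. Below, $p$ denotes the projection to the base of a family, and $p_X$ the projection to $X$.

\begin{lemma}\label{lem:K}
The canonical class of $\cN_A$ has degree $0$ on every complete curve.
\end{lemma}

\begin{proof}
The fibres over $U\setminus\{0\}$ are abelian varieties with trivial normal bundle. So it suffices to consider a morphism $T\to\cM_A$ from a smooth complete curve, with associated family $\cF_T$. The tangent bundle of $\cN_A$ pulls back to $\sExt^1_p(\cF_T,\cF_T)$. The bundle $\sExt^0_p(\cF_T,\cF_T)$ is trivial. So is $\sExt^2_p(\cF_T,\cF_T)$, which is dual to $\Ho^0(\omega_C)\otimes\reg_T$ by Lemma~\ref{lem:key}. Now $\cF_T$ has rank $0$, and $c_1(\cF_T)=[T\times C]$ has square $0$. Hence $\mathrm{ch}(\cF_T)^\vee\mathrm{ch}(\cF_T)=0$ on the threefold $T\times X$. By Grothendieck--Riemann--Roch, $\sExt^1_p(\cF_T,\cF_T)$ has degree $0$.
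\end{proof}

\subsection{Determinant line bundles}

Since the multidegrees of line bundles on $X$ span $\IQ^V$, there are classes $u_v\in K(X)_\IQ$ with $\chi(F\otimes u_v)=\mu_v(F)$ for all sheaves $F$ on $C$. The class $u_q=1-\sum_vq_vu_v$ then satisfies $\chi(F\otimes u_q)=\theta_q(F)$. For every alcove $A$ and every rational $q\in\fA$, not necessarily in $A$, we set
\[
\lambda_A(q)=-\det Rp_*(\cF\otimes p_X^*u_q)\in\Pic(\cN_A)_\IQ\,.
\]
As $\theta_q$ vanishes on the sheaves in $\cM_A$, this is unchanged if $\cF$ is twisted by a line bundle from the base. For a smooth complete curve $T\to\cM_A$, Riemann--Roch on $T$ gives
\begin{equation}\label{eq:deg}
\lambda_A(q).T=-\theta_q(Rp_{X*}\cF_T)\,.
\end{equation}
For example, if $T=\IP^1$ and $\cF_T$ is an extension of $\reg\boxtimes F''$ by $\reg(1)\boxtimes F'$, then
\begin{equation}\label{eq:degext}
\lambda_A(q).T=-2\theta_q(F')-\theta_q(F'')=-\theta_q(F')=\theta_q(F'')\,.
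\end{equation}

\begin{lemma}\label{lem:ample}
For $q\in\overline A$, a curve in $\cM_A$ is contracted by $f_{A,q}$ if and only if $\lambda_A(q)$ has degree $0$ on it.
\end{lemma}

\begin{proof}
Let $\reg(1)$ be the polarisation used to construct $\cN_q$, and let $Q(k)=rk+s$ be the Hilbert polynomial of the sheaves $F\otimes N$. The GIT construction equips $\cN_q$ with an ample line bundle, namely a power of the determinant line bundle of the class
\[
u=[N]\otimes\bigl(Q(k)[\reg(l)]-Q(l)[\reg(k)]\bigr)\,,\qquad l\gg k\gg0\,;
\]
see \cite[\S4.3, \S8.1]{HL}. For every sheaf $E$ on $C$ one computes $\chi(E\otimes u)=-r(l-k)\theta_q(E)$. By the calculation giving \eqref{eq:deg}, the pull-back of this ample line bundle to $\cM_A$ is numerically a positive multiple of $\lambda_A(q)$.
\end{proof}

\subsection{The fundamental alcove}

We set $\cN=\cN_{A_0}$, so that $\cM$ is the special fibre of $\cN$. Let $\wJ\subset\Pic(C)$ be the $P$-torsor of line bundles $L$ with $\chi(L_{|C_v})=1$ for all $v$, and identify $\wJ/G$ with $J$. For a point $x$ of $C$, possibly with values in a scheme $T$, let $\cI_x$ be the ideal sheaf of its graph, and put $L(x)=L\otimes\cI_x^\vee$. We use the following results.

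\begin{theorem}[{\cite[Thm.~1.1, Thm.~1.2, Prop.~4.11, Thm.~4.12]{CKLR}}]\label{thm:CKLR}
The assignment $(L,x)\mapsto L(x)$ is a surjective morphism $\phi\colon\wJ\times C\to\cM$. The irreducible components of $\cM_\red$ are the varieties $Y_v=\phi(\wJ\times C_v)$. They are $\IP^1$-bundles over $J$, and for $v\neq w$ the set $Y_v\cap Y_w$ consists of $S_{vw}$ disjoint sections. Moreover:
\begin{enumerate}
\item The sheaf $L(x)$ is a line bundle if and only if $x$ is a smooth point. The map $\phi$ identifies the reduced locus of the other sheaves with $J\times\Sing(C)_\red$. In particular, $Y_i=J\times C_i$ for $i\in I$.
\item For $o\in O$, the fibres of $Y_o\to J$ are lines $\IP(\Ext^1_C(F'',F'))$, where $F'$ is a line bundle on $C_o$ with $\chi(F')=0$, and $F''$ is a line bundle on $C-C_o$.
\end{enumerate}
\end{theorem}

We call the fibres of $Y_v\to J$ \emph{rulings}, and write $\ell_v$ for their numerical class. Every rational curve in $\cM$ is a ruling, since $J$ contains no rational curves. As $\dim\cM=g$, Proposition~\ref{prop:normal} shows that $\cN$ is smooth and irreducible.

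\begin{prop}\label{prop:smooth}
The morphism $\phi\colon\wJ\times C\to\cM$ is smooth.
\end{prop}

\begin{proof}
We check the infinitesimal lifting criterion. Let $T\subset T'$ be a closed embedding of local Artinian schemes, let $(L,x)$ be a $T$-point of $\wJ\times C$, and let $E$ be a flat extension of $L(x)$ to $C\times T'$. Since $C$ is Gorenstein, pure sheaves $F$ on $C$ are reflexive and have $\sExt^i_C(F,\reg_C)=0$ for $i>0$. So dualising preserves flat families of pure sheaves and commutes with base change \cite[Thm.~1.10]{AK}. Thus $E^\vee$ is a flat extension of $L^{-1}\otimes\cI_x$.

Let $x_0$ be the closed point of $x$, and trivialise $L$ over an affine neighbourhood $C^\circ$ of $x_0$. The inclusion $\cI_x\to\reg$ becomes a section of $L(x)$ over $C^\circ\times T$. It lifts to a section of $E$, that is, to a map $j\colon E^\vee\to\reg$ on $C^\circ\times T'$. On the closed fibre, $j$ is injective with cokernel of length $1$. Hence $j$ is injective, and its cokernel is flat of degree $1$ over $T'$. So $j$ identifies $E^\vee$ with $\cI_{x'}$ over $C^\circ$, for a $T'$-point $x'$ extending $x$.

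Away from $x_0$, the sheaf $E$ is a line bundle, and $j$ trivialises it over $C^\circ\setminus\{x_0\}$. Gluing it to the trivial bundle over $C^\circ$ gives a line bundle $L'$ which extends $L$ and satisfies $E\cong L'(x')$.
\end{proof}

\begin{cor}\label{cor:base}
As divisors on $\cN$, we have $\cM=\sum_vm_vY_v$. Furthermore,
\[
Y_v.\ell_w=S_{vw}\qquad\text{and}\qquad\lambda_{A_0}(q).\ell_v=q_v\,.
\]
No three of the $Y_v$ meet, and $K_\cN$ is trivial in a neighbourhood of $\cM$.
\end{cor}

\begin{proof}
As $\phi$ is smooth, $\phi^{-1}(Y_v)$ is a reduced union of components, hence equal to $\wJ\times C_v$. It follows that $Y_v$ has multiplicity $m_v$, that the schemes $Y_v\cap Y_w$ are reduced, and that there are no triple intersections. So $Y_v.\ell_w=S_{vw}$ for $v\ne w$, and $\cM.\ell_v=0$ gives $Y_v.\ell_v=-2$.

For $o\in O$, Theorem~\ref{thm:CKLR}(ii) and \eqref{eq:degext} give $\lambda_{A_0}(q).\ell_o=q_o$. For $i\in I$, a ruling is the family $\{L(x)\}_{x\in C_i}$. It is an extension of a line bundle on the diagonal, namely $(L\otimes\omega_C^{-1})_{|C_i}\cong\reg_{C_i}$, by the constant family $L$. As $\chi(L)=0$, formula \eqref{eq:deg} gives
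\[
\lambda_{A_0}(q).\ell_i=-\theta_q(L)-\theta_q(\reg_{C_i})=1-(1-q_i)=q_i\,.
\]
Finally, $K_\cN$ is trivial on the generic fibre. Near $\cM$, it is therefore linearly equivalent to some $\sum_vc_vY_v$. Lemma~\ref{lem:K} gives $Sc=0$, so this divisor is a multiple of the principal divisor $\cM$.
\end{proof}

\subsection{Crossing a wall}

Let $A$ and $A'$ be adjacent alcoves. Let $q^0$ be a rational point of their common facet which lies on only one wall.

\begin{lemma}\label{lem:wall}
Every strictly semi-stable point of $\cN_{q^0}$ has the form $[F'\oplus F'']$, where $F'$ and $F''$ are $q^0$-stable, $\theta_q(F')<0$ for $q\in A$, and $\Ext^1_C(F'',F')=\Ext^1(F'',F')$ is two-dimensional. The universal extension maps $\IP(\Ext^1(F'',F'))$ bijectively onto the fibre $\ell$ of $f_{A,q^0}$ over this point. Likewise, $\IP(\Ext^1(F',F''))$ maps bijectively onto the fibre $\ell'$ of $f_{A',q^0}$. For all $q$, we have
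\[
\lambda_A(q).\ell=-\theta_q(F')=-\lambda_{A'}(q).\ell'\,.
\]
\end{lemma}

\begin{proof}
There are exactly two roots between $0$ and $m$ on which $q^0$ is integral, say $\alpha$ and $m-\alpha$. They are linearly independent. By Lemma~\ref{lem:poly}, a strictly semi-stable sheaf therefore has two Jordan--H\"older factors, of types $\alpha$ and $m-\alpha$, and both extension groups between them have dimension $\alpha\cdot(m-\alpha)=2$. Every extension on $X$ has Fitting support $C$, so it is an $\reg_C$-module. The affine functions $q\mapsto\theta_q(F')$ and $q\mapsto\theta_q(F'')$ add up to $0$ and vanish exactly on the wall. We label the factors such that the first function is negative on $A$.

An $A$-stable sheaf with these factors cannot contain $F''$, so it is a non-split extension of $F''$ by $F'$. Conversely, let $E$ be such an extension. Then $F'$ is its only non-trivial proper subsheaf with $\theta_{q^0}=0$. Hence $E$ is $q$-stable for $q\in A$ close to $q^0$. As $F'\subset E$ is unique and both factors are simple, $E$ determines the extension class up to a scalar. The same argument applies to $A'$, with the factors exchanged. The degrees are given by \eqref{eq:degext}.
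\end{proof}

\begin{prop}\label{prop:cross}
For every alcove $A$, the identity over $U\setminus\{0\}$ extends to an isomorphism $\cN\cong\cN_A$. Under this isomorphism, we have
\begin{equation}\label{eq:fold}
\lambda_A(q).\ell_v=w_A(q)_v\qquad\text{for all }q\text{ and }v\,.
\end{equation}
\end{prop}

\begin{proof}
For $A_0$ this is Corollary~\ref{cor:base}. Assume that it holds for $A$, identify $\cN_A$ with $\cN$, and let $A'$ be the neighbour of $A$ across the facet of type $v$. Choose $q^0$ as above, and write $f=f_{A,q^0}$ and $f'=f_{A',q^0}$.

By Lemma~\ref{lem:wall}, both maps are surjective, and their fibres over the strictly semi-stable locus are irreducible rational curves. By Lemma~\ref{lem:ample} and \eqref{eq:fold}, the rational curves contracted by $f$ are exactly the rulings of $Y_v$. So the strictly semi-stable locus is $f(Y_v)$, which is irreducible of dimension $g-1$. Hence $Y'=f'^{-1}(f(Y_v))$ is irreducible of dimension $g$, and $\cN_{A'}\setminus Y'=\cN\setminus Y_v$. As $\cN_{A'}$ is smooth of pure dimension $g+1$, it is irreducible.

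By Lemma~\ref{lem:K}, $\cN$ and $\cN_{A'}$ are birational smooth minimal models over $U$. They are therefore isomorphic in codimension one \cite[Cor.~3.54]{KM}, and $Y_v$ corresponds to $Y'$. Let $D'$ be an effective ample divisor on $\cN_{A'}$ which does not contain $Y'$, and let $D$ be its strict transform on $\cN$. Then $D.\ell_v\ge0$, so $D$ is $f$-nef. Choose a common resolution, with maps $\rho$ to $\cN$ and $\rho'$ to $\cN_{A'}$. The divisor $\rho^*D-\rho'^*D'$ is exceptional for both maps. It is $\rho'$-nef, and its negative is $\rho$-nef. By the negativity lemma \cite[Lem.~3.39]{KM}, it is zero. As $D'$ is ample, $\rho'$ contracts every curve which is contracted by $\rho$. So we obtain a proper birational morphism $\cN\to\cN_{A'}$ which contracts no divisor. Its target is smooth, so it is an isomorphism.

The two universal families agree on $\cN\setminus Y_v$, up to a line bundle from the base. Hence $\lambda_{A'}(q)=\lambda_A(q)+c\,Y_v$ for some $c\in\IQ$ depending on $q$. The non-trivial fibres of $f'$ are rational curves in $Y_v$, hence rulings. Intersecting with $\ell_v$ and using Lemma~\ref{lem:wall} gives $-w_A(q)_v=w_A(q)_v-2c$. So $c=w_A(q)_v$, and for every $u\in V$ we get
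\[
\lambda_{A'}(q).\ell_u=w_A(q)_u+S_{vu}\,w_A(q)_v=(s_vw_A(q))_u=w_{A'}(q)_u\,.\qedhere
\]
\end{proof}

\section{Description of the moduli space}\label{sec:descr}

\subsection{The contraction}

Fix a rational point $q\in\fA$ and an alcove $A$ with $q\in\overline A$. Proposition~\ref{prop:cross} gives a morphism
\[
f\colon\cN\cong\cN_A\to\cN_q\,.
\]
It does not depend on $A$, since it is the identity over $U\setminus\{0\}$. By Lemma~\ref{lem:ample} and \eqref{eq:fold}, it contracts the rulings of $Y_v$ if and only if $v\in\Delta$. The group $P$ acts on $\cM_A$ and $\cM_q$ by the tensor product, and $\cM_A\to\cM_q$ is equivariant.

\begin{lemma}\label{lem:orbit}
If $f$ contracts some curve in $Y_v$, then $v\in\Delta$. In this case, $f(Y_v)$ is a $P$-orbit isomorphic to $J$, and $Y_v\to f(Y_v)$ is the bundle projection.
\end{lemma}

\begin{proof}
Let the curve be mapped to the polystable sheaf $F$, and let $Z=P\cdot[F]$. If $L\otimes F\cong F$, then $L_{|C_o}\otimes F_o\cong F_o$ for all $o$, so $L\in G$. Hence $\dim Z\ge g-1$, and in the case of equality $Z=P/G=J$. By equivariance, the fibres of $f_{|Y_v}$ over all points of $Z$ have positive dimension. As $\dim Y_v=g$, we get $Z\cong J$ and $f(Y_v)=Z$. In particular, the rulings are contracted, so $v\in\Delta$.

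The action of $P$ on $Y_v\subset\cM_A$ descends to the base of the $\IP^1$-bundle. This base is an abelian variety of dimension $g-1$, so $G$ acts trivially on it. The induced equivariant map from the base to $Z=P/G$ thus has a section, given by an orbit. For dimension reasons, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:class}(ii)]
The multiplicities of the $Y_v$ were computed in Corollary~\ref{cor:base}.

By Proposition~\ref{prop:normal}, the stable locus is dense in $\cN_q$. So $\cN_q$ is a normal variety, and $f$ is birational and surjective. This gives $f_*\reg_\cN=\reg_{\cN_q}$. Since $K_\cN$ is trivial near $\cM$, Grauert--Riemenschneider vanishing gives $R^if_*\reg_\cN=0$ for $i>0$. Applying $Rf_*$ to
\[
0\to\reg_\cN\xrightarrow{\ t\ }\reg_\cN\to\reg_\cM\to0
\]
yields $Rf_*\reg_\cM=\reg_{\cM_q}$.

By Lemma~\ref{lem:orbit}, the curves contracted by $f$ are exactly the rulings of the $Y_v$ with $v\in\Delta$. By Zariski's main theorem, $f$ has connected fibres and is an open embedding away from these $Y_v$. If $v,w\in\Delta$ are adjacent, the orbits $f(Y_v)$ and $f(Y_w)$ meet, so they are equal. We obtain one orbit $J_{\Delta'}\cong J$ for each connected component $\Delta'$. These orbits are distinct because the fibres of $f$ are connected.

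As $f$ is an isomorphism over the stable locus, the points of $J_{\Delta'}$ are strictly semi-stable. Conversely, represent a strictly semi-stable point by an $A$-stable sheaf $F$, and let $0\neq F'\subsetneq F$ satisfy $\theta_q(F')=0$. The affine function $q'\mapsto\theta_{q'}(F')$ is not constant on $\fA$. So $F$ is unstable for some alcove whose closure contains $q$. Hence there are two such alcoves $A_1$ and $A_2$, sharing a facet of type $v\in\Delta$, such that $F$ is $A_1$-stable but not $A_2$-stable. Then $F$ is strictly semi-stable on this facet. By the proof of Proposition~\ref{prop:cross}, it lies in $Y_v\subset\cN_{A_1}$. So our point lies in $f(Y_v)$. This proves Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:class}(ii).

Finally, $\cM_q$ is a principal divisor in the local complete intersection $\cN_q$, and $K_{\cN_q}=f_*K_\cN$ is trivial near $\cM_q$. So $\cM_q$ is a local complete intersection with trivial dualising sheaf. The remaining assertions of Theorem~\ref{thm:main}(iii) follow from (i) and (ii).
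\end{proof}

\subsection{Classification of the stable sheaves}

\begin{proof}[Proof of Theorem~\ref{thm:class}(i)]
We keep $q$ and $A$. For $v\in V\setminus\Delta$, apply Lemmas~\ref{lem:wall} and~\ref{lem:orbit} to a general rational point of the facet of $A$ of type $v$. They show that a ruling of $Y_v\subset\cM_A$ is a line of extensions $\IP(\Ext^1_C(F_v'',F_v'))$, and that $P$ permutes the rulings transitively. All these extensions are $A$-stable, hence $q$-semi-stable. By Theorem~\ref{thm:main}(ii), the $q$-stable sheaves are the points of $\cM_A\setminus\bigcup_{w\in\Delta}Y_w$. A ruling of $Y_v$ meets $\bigcup_{w\in\Delta}Y_w$ in exactly $\sum_{w\in\Delta}S_{vw}$ points. Tensoring with a line bundle of multidegree $d$ gives the statement for $\cM^H_\chi(C)$.
\end{proof}

Comparing Lemma~\ref{lem:wall} with \eqref{eq:fold} shows that, before this last twist,
\begin{equation}\label{eq:alpha}
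w_A^{-1}(\eps_v)=\mu(F_v')-\chi(F_v')\,m\,.
\end{equation}
As $0<\mu(F'_v)<m$, this determines the types and Euler characteristics of $F'_v$ and $F_v''$.

\subsection{The locus of singular stable sheaves}

We return to $\cM$. As before, $\Sigma=\Sing(C)$ carries the scheme structure given by the Jacobian ideal, which is the first Fitting ideal of the sheaf of differentials of $C$. Likewise, $\Sing(\cM)$ is defined by the $g$-th Fitting ideal of the sheaf of differentials of $\cM$. For a $T$-point $x$ of $C$, there is an exact sequence
\begin{equation}\label{eq:Ox}
0\to\reg_{C\times T}\to\cI_x^\vee\to x^*\omega_C^{-1}\to0\,,
\end{equation}
whose last term is placed on the graph of $x$. Its connecting map $x^*\omega_C^{-1}\to\Ho^1(\reg_C)\otimes\reg_T$ is dual to the evaluation $\Ho^0(\omega_C)\otimes\reg_T\to x^*\omega_C$.

\begin{proof}[Proof of Theorem~\ref{thm:conj}(i)]
As $\phi$ is smooth, $\phi^{-1}(\Sing(\cM))=\wJ\times\Sigma$. It suffices to show that $\phi_{|\wJ\times\Sigma}$ is $G$-invariant. Indeed, it then descends to a smooth morphism $J\times\Sigma\to\Sing(\cM)$. This morphism is bijective by Theorem~\ref{thm:CKLR}(i), hence an isomorphism.

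Since $G$ is connected and the characteristic is $0$, invariance can be checked on the Lie algebra. The derivative of $\phi$ along $\xi\in\Lie G$ at a $T$-point $(L,x)$ is the image of $\xi$ under
\[
\Ho^1(\reg_C)\otimes\reg_T\to R^1p_*\sEnd(\cI_x)\,.
\]
We have to show that this image vanishes if $x$ factors through $\Sigma$.

First, we claim that $\sEnd(\cI_x)=\cI_x^\vee$. In formal coordinates, let $C=\{h(y,z)=0\}$ and $x=(a,b)$, and write $h=(y-a)h_1+(z-b)h_2$. The associated matrix factorisation of $h$ shows that $\cI_x^\vee$ is generated by the inclusion and by the map $y-a\mapsto h_2$, $z-b\mapsto-h_1$. Modulo $\cI_x$, the functions $h_1$ and $h_2$ are the partial derivatives of $h$ at $x$. These vanish, which proves the claim.

Second, the elements of $\Omega$ vanish on $\Sigma$. Indeed, at a singular point on $C_o=\{y=0\}$ we have $h=yz^k$, and the sections of $\omega_{C_o}\subset\omega_C$ are the multiples of $z^k=\partial_yh$. As $\sigma$ generates $x^*\omega_C$, the connecting map of \eqref{eq:Ox} has image $\Lie G\otimes\reg_T$. So $\xi$ maps to zero in $R^1p_*\cI_x^\vee$.
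\end{proof}

The obstruction to a product structure on the thicker subscheme comes from the next lemma. It is a form of the classical fact that generalised Jacobians do not split; compare \cite[Ch.~VII]{Ser}.

\begin{lemma}\label{lem:anti}
If $C$ is non-reduced and $g_o>0$ for some $o\in O$, then every regular function on $P$ is constant.
\end{lemma}

\begin{proof}
The affinisation $P\to\Spec\Ho^0(\reg_P)$ is a surjective homomorphism of algebraic groups; see \cite{Bri}. As $J$ has no non-trivial affine quotient, $G=\IG_a$ surjects onto the target. So, if there is a non-constant function, there is a homomorphism $\tau\colon P\to\IG_a$ which is non-zero on $\Lie G$. Its differential is an element $\eta\in\Ho^1(\reg_C)^\vee=\Ho^0(\omega_C)$ which does not lie in $\Omega$.

As $C$ is non-reduced, $\zeta_o=2x_o$ for a point $x_o\in C_o$. By \eqref{eq:omega}, $\eta$ restricts to a rational form on $C_o$ with a pole of order exactly $2$ in $x_o$. Fix $x'\in C_o\setminus\{x_o\}$. Up to sign, this form is the differential of the regular function $x\mapsto\tau(\reg_C(x-x'))$ on $C_o\setminus\{x_o\}$. This function therefore has a single simple pole on $C_o$, which contradicts $g_o>0$.
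\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(ii)]
Suppose that all components are rational. Then $\reg_C\in\wJ$ and $\omega_C\cong\reg_C$, so the connecting map of \eqref{eq:Ox} is an isomorphism. Hence $p_*\cI_x^\vee=\reg_T$, and the graph of $x$ is the scheme-theoretic support of the cokernel of $p^*p_*\cI_x^\vee\to\cI_x^\vee$. Thus $x\mapsto\reg_C(x)$ is a proper monomorphism $C\to\cM$, that is, a closed embedding. By Theorem~\ref{thm:CKLR}(i), it maps $\sum_{i\in I}m_iC_i$ onto the locus of sheaves which are not line bundles.

Now suppose that $J\neq0$ and that there is a closed embedding $J\times\sum_{i\in I}m_iC_i\hookrightarrow\cM$. Choose $i$ such that $k=m_i\ge2$ is maximal. The image of $J\times C_i$ is a component $Y_j$ of multiplicity at least $k$, so $m_j=k$. As neither side has embedded points, we get an isomorphism $J\times kC_i\cong kY_j$. By Proposition~\ref{prop:smooth}, the composition
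\[
r\colon\wJ\times kC_j\xrightarrow{\ \phi\ }kY_j\cong J\times kC_i\longrightarrow kC_i
\]
is smooth. The reduced isomorphism $J\times C_j=Y_j\cong J\times C_i$ respects the projections to $\IP^1$, because they are given by the anticanonical systems. So $r$ maps each $\wJ\times\{x\}$ to a point. By Lemma~\ref{lem:anti}, the direct image of the structure sheaf under $\wJ\times kC_j\to kC_j$ is $\reg_{kC_j}$. Therefore $r$ factors through a morphism $\bar r\colon kC_j\to kC_i$. This morphism is smooth, hence \'etale.

Choose local parameters $y,z$ at a general point of $C_j$ such that $C=\{z^k=0\}$. Let $T=\Spec\IC[b]/(b^k)$, and consider the two distinct $T$-points
\[
x_0=(0,b)\,,\qquad x_1=(kb^{k-1},b)
\]
of $kC_j$. The function $s=z^{k-1}+z^{k-2}b+\dots+b^{k-1}$ satisfies $s\cdot(z-b)=0$ on $C\times T$. Locally, $\cI_{x_0}=(y,z-b)$ and $\cI_{x_1}=(y-s,z-b)$. Hence
\[
(y-s)\cdot\cI_{x_0}=y\cdot\cI_{x_1}\,.
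\]
The germs $y$ and $y-s$ define relative Cartier divisors $D_0$ and $D_1$ on $C\times T$, supported at the chosen point and of the same multidegree. The displayed equation shows that $L'(x_0)\cong L(x_1)$ for $L\in\wJ$ and $L'=L\otimes\reg(D_1-D_0)$. So $\phi(L',x_0)=\phi(L,x_1)$, and thus $\bar r\circ x_0=\bar r\circ x_1$. As $x_0$ and $x_1$ have the same closed point and $\bar r$ is \'etale, we get $x_0=x_1$, a contradiction.
\end{proof}

\begin{remark}\label{rem:Kim}
By Raynaud's theorem \cite[Thm.~9.5.4]{BLR}, $P$ is the neutral component of the special fibre of the N\'eron model of the Jacobian of $\pi$. In the situation of Lemma~\ref{lem:anti}, it is a non-split extension of $J$ by $\IG_a$. This is at variance with the splitting of such extensions stated in the introduction of the preprint \cite{Kim}. None of our arguments relies on that preprint.
\end{remark}

\section{Further remarks}\label{sec:further}

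\subsection{Singular curves in codimension one on K3 surfaces}

The following removes the positivity assumptions from the statement on extended ADE curves in \cite[Prop.~5.5]{CKLR}. In this generality, more than one component can be non-rational.

\begin{theorem}\label{thm:K3}
Let $|L|$ be a complete linear system on a projective K3 surface whose general member is a smooth connected curve of genus $g\ge2$. Let $D\subset|L|$ be an irreducible divisor which parametrises singular curves. Then the general member of $D$ is either an integral curve with one node or an extended ADE curve.
\end{theorem}

\begin{proof}
If the general member is integral, it has exactly one node by \cite[Prop.~5.3]{CKLR}. Assume that it is not. We use two results of Saint-Donat \cite{SD}. First, an integral curve of arithmetic genus $g'>0$ on a K3 surface moves in a base point free linear system of dimension $g'$ with smooth connected general member, while for $g'=0$ it is a rigid $(-2)$-curve. Second, every member of $|L|$ is numerically $2$-connected.

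The non-integral locus in $|L|$ is the union of the images of finitely many finite morphisms
\[
\prod_v|C_v|\to|L|\,,\qquad(C'_v)\mapsto\sum_vm_vC'_v\,,
\]
where the $C_v$ are distinct integral curves and $\sum_vm_v\ge2$. The divisor $D$ is one of these images. So its general member $C=\sum_vm_vC_v$ has smooth components, whose genera satisfy $\sum_vg_v=g-1$. By $2$-connectedness,
\[
C.C_v=C_v^2+(C-C_v).C_v\ge2g_v\,.
\]
Summing over $v$ gives
\[
2g-2=\sum_vm_v\,C.C_v\ \ge\ 2\sum_vm_vg_v\ \ge\ 2\sum_vg_v=2g-2\,.
\]
Hence $C.C_v=2g_v$ for all $v$, and all multiple components are rational $(-2)$-curves. Let $S$ be the intersection matrix with its diagonal entries replaced by $-2$. Then $(Sm)_v=C.C_v-2m_vg_v=0$. As $C$ is connected and $m$ is positive, $-S$ is the Cartan matrix of an extended Dynkin graph \cite[Thm.~4.3, Thm.~4.8]{Kac}. Since $g\ge2$, some $g_v$ is positive, and then $m_v=1$. So $m$ is primitive.

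The support of $C$ can only fail to have normal crossings if two components are tangent in type $\tilde A_1$, or three components are concurrent in type $\tilde A_2$. In both cases all components would be involved. One of them has positive genus and is general in a base point free system, so Bertini's theorem excludes both cases.
\end{proof}

\subsection{Beauville--Mukai systems}

By Lemma~\ref{lem:fitting}, the scheme-theoretic fibre of the Fitting support morphism over an extended ADE curve $C$ is $\cM^H_\chi(C)$, for any ambient surface. We obtain the following.

\begin{cor}
Let $L$ and $D$ be as in Theorem~\ref{thm:K3}, let $H$ be any polarisation of the K3 surface, and let $\chi\in\IZ$. Consider the support morphism to $|L|$ from the moduli space of $H$-semi-stable sheaves with Mukai vector $(0,L,\chi)$. Its scheme-theoretic fibre over a general point of $D$ is either the compactified Jacobian of an integral curve with one node, or one of the schemes described in Theorem~\ref{thm:main}.
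\end{cor}

\begin{example}
Take an elliptic K3 surface of Picard rank $2$ with fibre class $E$ and a section $R$, and let $L=4E+2R$, so that $g=5$. The curves $C=2R+E_1+\dots+E_4$, where the $E_k$ are fibres, form a hyperplane in $|L|$. The general one has type $\tilde D_4$. For $H=3E+R$ and $\chi=3$, we have $e_v\chi/e=\frac12$ for all $v$. Listing the central vertex last and taking $d=(0,0,0,0,1)$, we get
\[
q=(\tfrac12,\tfrac12,\tfrac12,\tfrac12,-\tfrac12)\,,\qquad q^+=(0,0,0,0,\tfrac12)\,.
\]
So all four reduced components of $\cM$ are contracted. The fibre $\cM^H_3(C)$ is irreducible of multiplicity $2$, and its strictly semi-stable locus consists of four disjoint copies of $E_1\times\dots\times E_4$.
\end{example}

\subsection{Euler characteristic zero}

For $\chi=0$, pick any $o\in O$ and take $d=-\eps_o$. Then $q^+=\eps_o$ and $\Delta=V\setminus\{o\}$, which is connected. By Theorem~\ref{thm:main}, $\cM^H_0(C)$ is integral for every type $\Gamma$. Its normalisation is the $\IP^1$-bundle $Y_o$, and its strictly semi-stable locus is a single copy of $J$. For $\Gamma=\tilde A_n$, this agrees with the description indicated in \cite[\S5.5]{CKLR}.

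\end{document}
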